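\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\cH}{\mathcal H}
\newcommand{\sH}{\mathsf H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\sS}{\mathsf S}
\newcommand{\eps}{\varepsilon}

\title{From random intersection to random connection graphs:\\ the exact total variation asymptotics}
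\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bianchi, De Nicol\`o and Michielan showed that, on a fixed window, geometric random intersection graphs converge in total variation to random connection and Erd\H{o}s--R\'enyi graphs. We determine the distance itself, up to $o(1)$, for every membership kernel, every vertex intensity, cubic windows of every size and every target connection function. We assume only that the number of groups per interaction volume diverges and that the number of groups shared by two vertices has bounded mean. The dependence between edges turns out to be equivalent to the difference between two explicit Poisson processes of triples. This gives a necessary and sufficient condition for convergence and reveals two universality classes. At group intensity $\mu$, the random connection limit persists up to volumes of order $\mu$ for compactly supported or Gaussian kernels, with a Gaussian transition. For kernels decaying like $|x|^{-\alpha}$ it persists up to volumes of order $\mu^{1-d/(2\alpha)}$, with a non-Gaussian transition. The earlier bound covers volumes $o(\mu^{1/2})$.
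\end{abstract}

\noindent\textbf{Keywords:} geometric random intersection graphs; random connection model; total variation; likelihood ratios; Poisson processes.

\section{Introduction}

A graph generated by shared groups has dependent edges, because a group with three members creates three edges at once. If there are many groups and each membership is unlikely, this dependence becomes weak. It is then natural to ask how much of the graph must be observed before it can be told apart from a graph with independent edges.

In the geometric random intersection graph (GRIG) of Deijfen and Michielan \cite{DM}, vertices and groups are Poisson points in $\R^d$ with intensities $\lambda$ and $\mu$. A vertex joins a group at displacement $x$ with probability $\theta g(x/r)$, and vertices with a common group are adjacent. Bianchi, De Nicol\`o and Michielan \cite[Theorem~4.4]{BDM} identified five limits of this graph on a fixed window $W$, with bounds in total variation. Two of the limits have random, independent edges: the random connection model (RCM) in their case (i) and the Erd\H{o}s--R\'enyi graph (ER) in their case (iv). The bounds in these two cases come from a coupling that is abandoned as soon as one group has three members in $W$.

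We replace these bounds by an asymptotic identity. Let $\cG$ be the law of the GRIG on a cube $W$, let $p$ be its edge probability function, and let $\cG^\varphi$ be the law on $W$ of the RCM with connection function $\varphi$. Theorem~\ref{thm:main} states that
\[
\tv(\cG,\cG^\varphi)=\tv\bigl(\cG^p\otimes\Pi_1,\ \cG^\varphi\otimes\Pi_0\bigr)+o(1),
\]
where $\Pi_0,\Pi_1$ are the laws of two explicit Poisson processes on $W^3$. The hypotheses are that $\mu r^d\to\infty$ and that $\mu\theta^2r^d$ stays bounded, which includes both cases above. The kernel $g$ needs no tail or smoothness condition, and $\lambda$, $W$ and $\varphi$ may vary arbitrarily. In particular, there is one triple integral $\cH$ such that $\tv(\cG,\cG^p)$ tends to $0$ exactly when $\cH\to0$, and to $1$ exactly when $\cH\to\infty$.

The approximation therefore survives the appearance of polynomially many groups with three members. In case (i), the bound of \cite{BDM} vanishes only for $|W|=o(\mu^{1/2})$. We find the threshold $|W|\asymp\mu$ for light tails and $|W|\asymp\mu^{1-d/(2\alpha)}$ for tails of order $|x|^{-\alpha}$, and we compute the limiting distance at both thresholds. In case (iv), the condition $(\lambda|W|)^3\theta\to0$ improves to $(\lambda|W|)^3\theta^2\to0$, which is necessary. We also obtain the exact distance in the random geometric graph limit, case (ii), and we show that the identity can fail when $\mu\theta^2r^d$ is unbounded.

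\paragraph{Relation to earlier work.}
For non-spatial intersection graphs with $n$ vertices and $m$ attributes, equivalence with ER was proved for $m=n^{a}$, $a>6$, in \cite{FSS} and for $m\gg n^4$ in \cite{KLN}. Brennan, Bresler and Nagaraj \cite{BBN} reached the threshold $m\approx n^3$, and they report an independent proof by Bubeck, R\'acz and Richey. We borrow from \cite{BBN} the view of the graph as a Poisson superposition of cliques, each of which is compared with independent edges by a second moment. Bresler, Guo and Polyanskiy \cite{BGP} approximate dense homogeneous intersection graphs by graphs with added triangles, as we do in Step~1 of Lemma~\ref{lem:expansion}. Those models are exchangeable, whereas here the edge probabilities range over all scales; this is the source of the tail-dependent thresholds. Gaussian critical windows are known for Wishart matrices \cite{RR} and high-dimensional geometric graphs \cite{MW}.

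Signed triangles come from \cite{BDER}, the underlying orthogonal expansion from \cite{Jan94}, and the Hellinger comparison of graphs with independent edges from \cite{Jan10}. Expansions in a convolution algebra are classical in Poisson approximation \cite{Roos}, and our moment estimates are in the spirit of \cite{dJ}. For the Mecke formula and other facts on Poisson processes we refer to \cite{LP}.

\paragraph{Organization of the paper.}
Section~\ref{sec:model} defines the model and the laws $\Pi_0,\Pi_1$. Section~\ref{sec:finite} analyses the likelihood ratio for fixed vertex positions. Section~\ref{sec:overlaps} contains the geometric estimates showing that groups with four or more members are harmless. Section~\ref{sec:main} combines the two in Theorem~\ref{thm:main}. Section~\ref{sec:regimes} computes the thresholds, and Section~\ref{sec:conclusion} lists what remains open.

\section{GRIG model and Poisson processes of triples}\label{sec:model}

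\subsection{The model}

Fix a radial, non-increasing function $g:\R^d\to[0,1]$ with $0<\|g\|_1<\infty$. Then $f:=g*g$ is continuous, radial and non-increasing. For $\theta\in(0,1]$ and $r>0$ put $h:=\theta g(\cdot/r)$. Let $V$ and $U$ be independent Poisson processes of intensities $\lambda$ and $\mu$. Given these, each $v\in V$ joins each $u\in U$ independently with probability $h(v-u)$. The GRIG $G$ connects the vertices that have joined a common group.

The mean number of groups joined by all points of a finite set $S\subset\R^d$ is
\[
\tau_S:=\mu\int_{\R^d}\prod_{v\in S}h(z-v)\dd z .
\]
For a pair $e=\{x,y\}$ we write $a_e:=\tau_e=\mu\theta^2r^df((x-y)/r)$. This is at most $\kappa_2:=\mu\theta^2r^d\|g\|_2^2$, and the edge $e$ is present with probability $p_e=p(x-y):=1-\e^{-a_e}$.

Throughout, $W$ is a closed cube of side $L$, and $\cG$ is the law of the graph induced by $G$ on $V\cap W$, positions included. For a symmetric measurable $\varphi:\R^d\to[0,1]$, let $\cG^\varphi$ be the law of the graph on $V\cap W$ in which each pair $\{x,y\}$ is connected independently with probability $\varphi(x-y)$. Limits refer to sequences of parameters $(\lambda,\mu,\theta,r,W,\varphi)$, whose index is suppressed. Unless stated otherwise we assume
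\begin{equation}\label{eq:regime}
\nu:=\mu r^d\to\infty,\qquad \kappa_2\le\kappa\ \text{ for a constant }\kappa .
\end{equation}
This forces $\theta\to0$. Constants $C$, and those implicit in $\lesssim$ and $\asymp$, may depend on $d$, $g$ and $\kappa$.

\subsection{Two Poisson processes of triples}

Let $T$ be a triple with $\tau_T>0$, and let $w_1,w_2,w_3$ be the values of $w_e:=(1-p_e)/p_e$ on its three pairs. Define
\begin{equation}\label{eq:zeta}
\zeta_T:=w_1w_2+w_1w_3+w_2w_3+w_1w_2w_3=\prod_{e\subset T}\frac1{p_e}-\sum_{e\subset T}\frac1{p_e}+2,\qquad R_T:=\tau_T\zeta_T .
\end{equation}
Since $\kappa_2\le\kappa$, we have $\zeta_T\asymp\prod_{e\subset T}a_e^{-1}$. Let $\Pi_0$ and $\Pi_1$ be the laws of the Poisson processes on $\{T\in W^3:\tau_T>0\}$ with the finite intensities
\[
m_0:=\frac{\lambda^3}{6\zeta_T}\dd T,\qquad (1+R)\,m_0=m_0+\frac{\lambda^3}{6}\tau_T\dd T .
\]
When the edge probabilities are small, $m_0$ counts the triangles formed by independent edges, and the added term counts those formed by one group. Let $\sH$ be the image of the measure $R^2(1+R)^{-1}m_0$ under $R$, regarded as a measure on $[0,\infty]$. Its total mass is
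\begin{equation}\label{eq:H}
\cH:=\frac{\lambda^3}{6}\int_{W^3}\frac{\tau_TR_T}{1+R_T}\dd T .
\end{equation}
Finally, let $\widehat Z:=\dd\Pi_1/\dd\Pi_0$, viewed as a random variable under $\Pi_0$. The next lemma holds for any finite measure $m_0$ and any integrable $R\ge0$.

\begin{lemma}[Poisson likelihood ratio]\label{lem:poisson}
We have $1-\e^{-\cH/8}\le\tv(\Pi_0,\Pi_1)\le\sqrt{\cH}$. If $\sH$ converges weakly on $[0,\infty]$ to a finite measure $\sH_*$, then $\widehat Z$ converges in law to a positive variable $Z_*$ with $\E Z_*\le1$ and
\begin{equation}\label{eq:Zstar}
\E Z_*^{it}=\exp\int k_{it}\dd\sH_*,\qquad k_s(x):=\bigl((1+x)^s-1-sx\bigr)\frac{1+x}{x^2},
\end{equation}
where $k_s(0):=s(s-1)/2$ and $k_s(\infty):=-s$. In that case $\tv(\Pi_0,\Pi_1)\to1-\E[Z_*\wedge1]$.
\end{lemma}

\begin{proof}
The likelihood ratio is $\e^{-\int R\dd m_0}\prod(1+R)$, the product being over the points of the process. Hence $\E\widehat Z^s=\exp\int k_s\dd\sH$. Since $-\frac12\le k_{1/2}\le-\frac18$, the first claim follows from
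\[
1-\E\widehat Z^{1/2}\le\tv(\Pi_0,\Pi_1)\le\bigl(1-(\E\widehat Z^{1/2})^2\bigr)^{1/2}.
\]
The function $k_{it}$ is continuous on $[0,\infty]$ and tends to zero boundedly as $t\to0$, so L\'evy's continuity theorem applies to $\log\widehat Z$. Fatou's lemma gives $\E Z_*\le1$, and $\tv(\Pi_0,\Pi_1)=1-\E[\widehat Z\wedge1]$.
\end{proof}

For $\sH_*=\sigma^2\delta_0$, the variable $\log Z_*$ is normal with mean $-\sigma^2/2$ and variance $\sigma^2$. The limiting distance is then $2\Phi(\sigma/2)-1$, where $\Phi$ is the standard normal distribution function. For $\sH_*=t\delta_\infty$ it is $1-\e^{-t}$.

\section{Comparison on finite vertex sets}\label{sec:finite}

In this section the vertices form a deterministic finite set, which varies along the sequence. Let $P$ be the law of the GRIG on this set, let $Q$ be the law with independent edges of probabilities $p_e$, and let $X_e$ be the edge indicators. Sums run over subsets $S$ of the vertex set with $\tau_S>0$; the letters $e$ and $T$ denote pairs and triples. We have $P\ll Q$, and we write $Z:=\dd P/\dd Q$. Expectations are under $Q$ unless indicated. We assume:
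\begin{align}
&\eta:=\sup_z\sum_vh(z-v)\to0,\tag{A1}\label{A1}\\
&\omega:=\sum_{4\le|S|\le6}\tau_S\min\Bigl\{1,\frac{\tau_S}{\prod_{e\subset S}a_e}\Bigr\}+\sum_{|S|\ge7}2^{|S|}\tau_S\to0,\tag{A2}\label{A2}\\
&\sum_T\frac{\tau_TR_T}{1+R_T}\,\delta_{R_T}\to\sH_*\quad\text{weakly on }[0,\infty],\text{ with }\sH_*\text{ finite}.\tag{A3}\label{A3}
\end{align}

Fix $M\ge1$ that is not an atom of $\sH_*$, and let $\cT_M:=\{T:R_T\le M\}$. Constants in this section may depend on $M$ and $\sH_*$. By \eqref{A1}, \eqref{A3} and \eqref{eq:zeta},
\begin{equation}\label{eq:basic}
\begin{gathered}
\sum_{T\supset e}\tau_T\le\eta a_e\le C\eta p_e,\qquad R_T\le\frac{\tau_T}{\prod_{e\subset T}p_e}\le R_T+C\eta,\\
\sigma_M^2:=\sum_{T\in\cT_M}\tau_TR_T\le C,\qquad\sum_{T\in\cT_M,\,T\supset e}\tau_TR_T\le C\eta .
\end{gathered}
\end{equation}

For a set of pairs $F$, let $V(F)$ be the set of their endpoints and put $\xi_F:=\prod_{e\in F}(X_e/p_e-1)$. These variables are orthogonal, with $\E\xi_F^2=\prod_{e\in F}w_e$. The sets $F$ with $V(F)=T$ are the three wedges and the triangle on $T$. Define
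\begin{equation}\label{eq:Y}
Y_T:=\tau_T\sum_{V(F)=T}\xi_F=\tau_T\Bigl(\prod_{e\subset T}\frac{X_e}{p_e}-\sum_{e\subset T}\frac{X_e}{p_e}+2\Bigr).
\end{equation}
Then $\E Y_T=0$ and $\E Y_T^2=\tau_TR_T$. Moreover, $Y_T=R_T$ if $T$ spans a triangle, and $|Y_T|\le C\eta$ otherwise.

\subsection{Moments of signed triples}

We first show that the variables $Y_T$ behave as if they were independent.

\begin{lemma}[Overlapping triples]\label{lem:overlap}
Fix $m\ge1$. In the following sums, $(T_1,\dots,T_m)$ ranges over $\cT_M^m$.
\begin{enumerate}
\item[(a)] The sum of $|\E\prod_iY_{T_i}|$ over the tuples with $|T_i\cap T_j|=2$ for some $i,j$ tends to zero.
\item[(b)] Let $\chi=\prod_e\chi_e(X_e)$, where the $\chi_e$ are complex-valued, $|\chi_e|\le1$, and $\beta_e:=\chi_e(1)-\chi_e(0)$ satisfies $\sum_ep_e|\beta_e|^2=O(1)$. Then the sum of $|\E[\chi\prod_iY_{T_i}]-\E\chi\,\E\prod_iY_{T_i}|$ over all tuples tends to zero.
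\end{enumerate}
\end{lemma}

\begin{proof}
Give the set of pairs the measure with weights $p_e$, and put $J_1(e):=|\beta_e|$. For $k=2,3$, put $J_k(e_1,\dots,e_k):=\tau_T/(p_{e_1}\cdots p_{e_k})$ if the $e_i$ are distinct pairs in some $T\in\cT_M$, and $J_k:=0$ otherwise. By \eqref{eq:basic}, the three kernels are bounded both pointwise and in $L^2$. With one argument fixed, $J_2$ and $J_3$ have integral at most $C\eta$. With two arguments fixed, $J_3$ is supported on one point. It follows that:
\begin{enumerate}
\item[(i)] fixing any set of arguments of a kernel leaves a function of $L^2$ norm at most $C$;
\item[(ii)] fixing one argument of $J_2$ or $J_3$ leaves a function of $L^2$ norm at most $C\sqrt\eta$, and by Schur's test the integral operator from that argument to the others has norm at most $C\sqrt\eta$.
\end{enumerate}

Call a \emph{diagram} the integral of a product of a fixed number of kernels in which each variable occurs in at least two factors. We claim that a diagram is $O(\sqrt\eta)$ if two of its factors, one of them $J_2$ or $J_3$, have exactly one common variable.

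Multiply these two factors, and integrate their common variable if it occurs in no other factor. By (ii), the result has $L^2$ norm $O(\sqrt\eta)$. Now absorb the other factors one at a time, integrating each variable at its last occurrence. One such step takes a function $\Gamma(u,s,y)$ and a factor $J(u,s,y')$, where $u,s,y,y'$ are groups of variables, and returns $\int\Gamma J\dd u$. By Cauchy--Schwarz, its $L^2$ norm is at most $\|\Gamma\|_2\sup_s\|J(\cdot,s,\cdot)\|_2\le C\|\Gamma\|_2$. The last step returns the diagram, and the claim follows.

For (a), expand $Y_{T_i}$ into the terms $\tau_{T_i}\xi_{F_i}=J_{|F_i|}(F_i)\prod_{e\in F_i}(X_e-p_e)$. The moment $\E(X_e-p_e)^j$ vanishes for $j=1$ and has modulus at most $p_e$ for $j\ge2$. Group the tuples $(F_1,\dots,F_m)$ according to the pattern of coincidences among their pairs. Each pattern then contributes at most a diagram, so the patterns with $|F_i\cap F_j|=1$ for some $i,j$ contribute $O(\sqrt\eta)$.

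In the other patterns, sets $F_i$ that meet belong to the same triple, so the expectation factorizes over the distinct triples. A triple occurring once contributes $0$. A triple $T$ occurring more than once contributes at most $C\tau_TR_T$, since $|\tau_T\xi_F|\le C$. Two of the distinct triples share a pair, so the sum is $O(\eta)$ by \eqref{eq:basic}.

For (b), expand in the same way and write $\chi_e=\E\chi_e+\beta_e(X_e-p_e)$ for each $e\in\bigcup_iF_i$. The term without any $\beta_e$ gives $\E\chi\,\E\prod_iY_{T_i}$. As $|\E\chi_e|\le1$, the others are bounded by diagrams containing a factor $J_1$, and this factor has exactly one variable in common with some $J_2$ or $J_3$.
\end{proof}

Let $\widehat N_T$ be independent Poisson variables with means $1/\zeta_T$. Define
\[
\sS_l:=\sum_{T\in\cT_M}Y_T^l\quad(l\ge1),\qquad
\widehat\sS_1:=\sum_{T\in\cT_M}(R_T\widehat N_T-\tau_T),\qquad
\widehat\sS_l:=\sum_{T\in\cT_M}R_T^l\widehat N_T\quad(l\ge2).
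\]

\begin{lemma}[Power sums]\label{lem:power}
For each $\ell$, the vectors $(\sS_l)_{l\le\ell}$ and $(\widehat\sS_l)_{l\le\ell}$ converge, in law and with all moments, to the same limit. The limit has finite exponential moments near the origin.
\end{lemma}

\begin{proof}
Put $c_1:=0$ and, for $l\ge2$,
\[
c_l:=\lim\sum_{T\in\cT_M}\tau_TR_T^{l-1}=\int_{[0,M]}x^{l-2}(1+x)\dd\sH_*\le CM^{l}.
\]
The joint cumulant of $\widehat\sS_{l_1},\dots,\widehat\sS_{l_m}$ tends to $c_{l_1+\dots+l_m}$. This gives the assertions about $(\widehat\sS_l)$, and the limit is determined by its moments.

By \eqref{eq:basic} and the properties listed after \eqref{eq:Y}, for $l\ge3$ we have
\[
\E Y_T^l=R_T^l\prod_{e\subset T}p_e+O(\eta\tau_TR_T)=\tau_TR_T^{l-1}+O(\eta\tau_TR_T).
\]
Hence $\sum_{T\in\cT_M}\E Y_T^l\to c_l$ for all $l\ge1$. Expand $\E\prod_{i\le m}\sS_{l_i}$. By Lemma~\ref{lem:overlap}(a), we may keep only the tuples whose distinct triples share no pair, and for these the expectation factorizes. By \eqref{eq:basic}, removing the restriction from the factorized sum costs $O(\eta)$. The limit is therefore $\sum_\pi\prod_{B\in\pi}c_{l(B)}$, where $\pi$ ranges over the partitions of $\{1,\dots,m\}$ and $l(B)=\sum_{i\in B}l_i$. This is the moment--cumulant formula for the limit of $(\widehat\sS_l)$.
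\end{proof}

\subsection{Expansion of the likelihood ratio}

Let $\cE_j$ be the $j$th elementary symmetric polynomial of $(Y_T)_{T\in\cT_M}$, with $\cE_0=1$. By Newton's identities, it is a fixed polynomial in $\sS_1,\dots,\sS_j$. Put
\[
t_M:=\sum_{T\notin\cT_M}\tau_T,\qquad Z_{M,\ell}:=\e^{-t_M}\sum_{j<\ell}\cE_j .
\]
By \eqref{A3}, $t_M$ converges, and its limit is at most $2\sH_*([0,\infty])$.

\begin{lemma}[Polynomial approximation]\label{lem:expansion}
For every $\delta>0$,
\[
\lim_{M\to\infty}\limsup_{\ell\to\infty}\ \limsup\ Q\bigl(|Z-Z_{M,\ell}|>\delta\bigr)=0,
\]
where the innermost limit is along the parameter sequence.
\end{lemma}

\begin{proof}
We work in the commutative algebra of signed measures on graphs, in which point masses multiply by $[F][F']=[F\cup F']$. Its unit is $1=[\varnothing]$, and the total variation norm $\|\cdot\|$ is submultiplicative. Put $\partial_e:=[\{e\}]-1$ and $\partial_F:=\prod_{e\in F}\partial_e$, and let $[K_S]$ be the point mass at the clique on $S$. Then
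\[
\partial_e^2=-\partial_e,\qquad [K_S]=\sum_{V(F)\subset S}\partial_F,\qquad Q=\exp\sum_ea_e\partial_e,
\]
and $Q\partial_F$ has density $\xi_F$ with respect to $Q$.

By Poisson marking, the numbers of groups joined by exactly the vertices in $S$ are independent Poisson variables, with means $\Lambda_S$ satisfying $\sum_{S\supset S'}\Lambda_S=\tau_{S'}$. Hence
\[
P=\exp\sum_{|S|\ge2}\Lambda_S([K_S]-1)=\exp\sum_{F\ne\varnothing}\tau_{V(F)}\partial_F .
\]

Call $B=\sum_Sb_S([K_S]-1)$ \emph{admissible} if all $b_S\ge0$ and $b_e\ge a_e/2$ for all pairs. Admissible elements form a convex set. For each of them, $\e^B$ is the product of a probability measure and $\widetilde Q:=\exp\sum_ea_e\partial_e/2$. Thus, for admissible $B,B'$ and any $D$,
\begin{equation}\label{eq:smooth}
\|\e^BD\|\le\|\widetilde QD\|,\qquad\|\e^B-\e^{B'}\|\le\|\widetilde Q(B-B')\| ,
\end{equation}
the second bound following by differentiation along the segment. A tilde marks quantities computed under $\widetilde Q$; note that $\tilde p_e\asymp a_e$. Put $D_T:=\tau_T\sum_{V(F)=T}\partial_F=\tau_T([K_T]-1-\sum_{e\subset T}\partial_e)$. In all exponents to which we apply \eqref{eq:smooth}, we have $b_e\ge a_e-\sum_{T\supset e}\tau_T\ge(1-\eta)a_e$, so they are admissible once $\eta\le1/2$.

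\emph{Step 1: groups with four or more members.} Let $P^\triangle:=Q\exp\sum_TD_T$. By \eqref{eq:smooth}, $\|P-P^\triangle\|\le\widetilde\E|\sum_{|S|\ge4}\tau_S\Psi_S|$, where M\"obius inversion gives
\[
\Psi_S:=\sum_{V(F)=S}\tilde\xi_F=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\prod_{e\subset S'}\frac{X_e}{\tilde p_e}.
\]
The $\Psi_S$ are orthogonal, with $\widetilde\E|\Psi_S|\le2^{|S|}$ and $\widetilde\E\Psi_S^2\le\prod_{e\subset S}\tilde p_e^{-1}$. Use the $L^2$ bound when $|S|\le6$ and $\tau_S\le\prod_{e\subset S}a_e$, and the $L^1$ bound otherwise. This gives $\|P-P^\triangle\|\le C(\omega+\sqrt\omega)\to0$.

\emph{Step 2: triples outside $\cT_M$.} Let $D:=\sum_{T\in\cT_M}D_T$, $y_e:=\sum_{T\supset e,\,T\notin\cT_M}\tau_T$ and $P^-:=Q\exp(D-\sum_ey_e\partial_e)$. Then
\[
P^\triangle=P^-\exp\sum_{T\notin\cT_M}\tau_T([K_T]-1).
\]
So $P^\triangle=\e^{-t_M}P^-$ on the graphs in which no $T\notin\cT_M$ spans a triangle. The remaining graphs have $Q$-probability at most $\sum_{T\notin\cT_M}1/\zeta_T\le t_M/M$. Furthermore, by \eqref{eq:smooth} and \eqref{eq:basic},
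\[
\|P^--Q\e^D\|^2\le\sum_ey_e^2/\tilde p_e\le C\eta t_M\to0 .
\]

\emph{Step 3: powers of $D$.} Let $U_j$ be the density of $QD^j$ with respect to $Q$. It is the sum of $\pm\xi_{F_1\cup\dots\cup F_j}\prod_i\tau_{T_i}$ over the tuples $(F_1,\dots,F_j)$ with $T_i:=V(F_i)\in\cT_M$. Let $U_j^\circ$ be the part in which no two of $T_1,\dots,T_j$ share a pair; it is the sum of $\prod_iY_{T_i}$ over such tuples.

A given union arises from a bounded number of tuples, and $w_e\ge1/C$. Hence $\E(U_j-U_j^\circ)^2$ is at most a constant times the sum of $\prod_i\tau_{T_i}R_{T_i}$ over the excluded tuples, which is $O(\eta)$ by \eqref{eq:basic}. Lemma~\ref{lem:overlap}(a), with $m=2j$, gives $\E(j!\,\cE_j-U_j^\circ)^2\to0$. It also shows that, up to $o(1)$, only the terms of $\E(U_j^\circ)^2$ whose two tuples are permutations of each other contribute. Thus
\begin{equation}\label{eq:Uj}
\E(U_j-j!\,\cE_j)^2\to0,\qquad \E U_j^2\le j!\,\sigma_M^{2j}+o(1).
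\end{equation}

\emph{Step 4: Taylor's formula.} Since $\tilde\zeta_T\asymp\zeta_T$, the bounds \eqref{eq:basic} hold for $\widetilde Q$ with the same set $\cT_M$ and different constants. So do Lemma~\ref{lem:overlap}(a) and Step~3. Hence $\|\widetilde QD^\ell\|\le C^\ell\sqrt{\ell!}+o(1)$, with $C$ independent of $\ell$. Taylor's formula for $s\mapsto Q\e^{sD}$ on $[0,1]$, together with \eqref{eq:smooth}, yields
\[
\Bigl\|Q\e^D-\sum_{j<\ell}\frac{QD^j}{j!}\Bigr\|\le\frac{\|\widetilde QD^\ell\|}{\ell!}\le\frac{C^\ell}{\sqrt{\ell!}}+o(1).
\]
Combining this with \eqref{eq:Uj} and Steps 1 and 2 proves the lemma.
\end{proof}

\subsection{Comparison with an arbitrary product law}

Let $Q'$ be any law with independent edges on the same vertices. Its absolutely continuous part has density $Z'=\prod_ez_e(X_e)$ with respect to $Q$, where $z_e$ is the ratio of the marginals at $e$. The product includes the pairs with $a_e=0$, whose factors are constant under $Q$.

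\begin{proposition}[Total variation on finite vertex sets]\label{prop:finite}
Assume \eqref{A1}--\eqref{A3}, and let $Z_*$ be as in \eqref{eq:Zstar} and independent of $Z'$. For every sequence of laws $Q'$,
\[
\tv(P,Q')=1-\E[Z_*\wedge Z']+o(1).
\]
\end{proposition}

\begin{proof}
We have $1-\tv(P,Q')=\E[Z\wedge Z']$, and we may pass to subsequences. Put $s_e:=\sqrt{z_e}-1$, $\Delta_e:=-\E s_e\ge0$ and $\Delta:=\sum_e\Delta_e$. Then $\E s_e^2\le2\Delta_e$.

\emph{Truncation.} For $e\ne e'$, the covariance of $X_e$ and $X_{e'}$ under $P$ equals
\[
\e^{-a_e-a_{e'}}(\e^{\tau_{e\cup e'}}-1)\in[0,\tau_{e\cup e'}],
\]
and $\sum_{e'\ne e}\tau_{e\cup e'}\le(2\eta+\eta^2)a_e$. Hence, under $P$, the sum $\sum_es_e$ has mean $-\Delta$ and variance at most $C\Delta$. Since $\log Z'\le2\sum_es_e$, Chebyshev's inequality gives, for $b>1$,
\[
0\le\E[Z\wedge Z']-\E[Z\wedge Z'\wedge b]\le P(Z'>b)\le\frac{C\Delta}{(\Delta+\frac12\log b)^2}\le\frac C{\log b}.
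\]
The corresponding difference for $Z_*$ is at most $\E(Z_*-b)_+$. So it suffices to prove that, for fixed $b$,
\begin{equation}\label{eq:goal}
\E[Z\wedge Z'\wedge b]-\E[Z_*\wedge Z'\wedge b]\to0 .
\end{equation}
If $\Delta\to\infty$, both terms vanish because $\E\sqrt{Z'}\le\e^{-\Delta}$. We therefore assume that $\Delta$ is bounded.

\emph{Independence.} Replace each marginal $Q'_e$ by $(1-\delta)Q'_e+\delta Q_e$. By convexity and subadditivity of the squared Hellinger distance, this does not increase $\Delta$, and it moves $Q'$ by at most $\sqrt{2\delta\Delta}$ in total variation. We may thus assume $z_e\ge\delta$ for a fixed $\delta>0$. Then $z_e^{-1/2}\le1-s_e+s_e^2/\sqrt\delta$, so $\E Z'^{-1/2}\le\e^{3\Delta/\sqrt\delta}$. Together with $\E Z'\le1$, this shows that $\log Z'$ is tight.

Since $|x^{it}-1|\le C_t|\sqrt x-1|$ for $x>0$, the functions $\chi_e=z_e^{it}$ satisfy $\sum_ep_e|\beta_e|^2\le C'_t\Delta$. Let $(\sS,\Lambda)$ be a subsequential limit in law of $((\sS_l)_{l\le\ell},\log Z')$. Lemmas~\ref{lem:overlap}(b) and~\ref{lem:power} give $\E[\e^{it\Lambda}q(\sS)]=\E\e^{it\Lambda}\,\E q(\sS)$ for every polynomial $q$. As $\sS$ has exponential moments near the origin, $\sS$ and $\Lambda$ are independent.

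\emph{Identification.} Take the variables $\widehat N_T$ independent of $Z'$, and put $\widehat Z:=\prod_T(1+R_T)^{\widehat N_T}\e^{-\tau_T}$. By \eqref{A3} and Lemma~\ref{lem:poisson}, $\widehat Z$ converges in law to $Z_*$. Expand
\[
\prod_{T\in\cT_M}(1+sR_T)^{\widehat N_T}\e^{-s\tau_T}=\sum_{j\ge0}s^j\widehat\cE_j .
\]
Taking logarithms shows that $\widehat\cE_j$ is the same polynomial in $(\widehat\sS_l)$ as $\cE_j$ is in $(\sS_l)$. The product of the left-hand sides at $s$ and $s'$ has mean $\e^{ss'\sigma_M^2}$, so $\E\widehat\cE_j^2=\sigma_M^{2j}/j!$. Also, with probability at least $1-t_M/M$ we have $\widehat N_T=0$ for all $T\notin\cT_M$. Hence $\widehat Z_{M,\ell}:=\e^{-t_M}\sum_{j<\ell}\widehat\cE_j$ approximates $\widehat Z$ in the sense of Lemma~\ref{lem:expansion}.

By Lemma~\ref{lem:power} and the independence just proved, $(Z_{M,\ell},Z')$ and $(\widehat Z_{M,\ell},Z')$ have the same subsequential limit laws. Test them against the bounded Lipschitz function $(x,x')\mapsto x_+\wedge x'\wedge b$, and let $\ell\to\infty$ and then $M\to\infty$. This gives \eqref{eq:goal}.
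\end{proof}

\section{Estimates on group overlaps}\label{sec:overlaps}

To apply Proposition~\ref{prop:finite}, we must show that bounded $\cH$ forces \eqref{A2}. We bound $\cH$ from below and the contributions of larger groups from above, in terms of the same effective volume $K$.

The map $x\mapsto x/r$ replaces $(\lambda,\mu,r,L)$ by $(\lambda r^d,\nu,1,L/r)$, and it changes neither $\sH$ nor the distances under study. In this section and the next we use the rescaled variables. Put
\[
c:=\nu\theta^2,\qquad\eps:=\frac{\theta}{c^2},\qquad u:=\lambda\theta\min\{1,|W|\},\qquad N:=\nu u^3\max\{1,|W|\}.
\]
Here $c$ is bounded, and $u$ is the order of the mean number of members of a group in $W$. For $S=\{v_1,\dots,v_k\}$, let $A(S):=\int\prod_ig(z-v_i)\dd z$ and $f_S:=\prod_{i<j}f(v_i-v_j)$. Then
\[
\tau_S=\nu\theta^kA(S),\qquad\frac{\tau_S}{\prod_{e\subset S}a_e}=\eps_k\frac{A(S)}{f_S},\qquad\eps_k:=\eps^{k-2}c^{-\binom{k-2}2}.
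\]
The function $\gamma_W(z):=\int_Wg(z-v)\dd v$ is at most $\min\{|W|,\|g\|_1\}$ and has integral $|W|\|g\|_1$. Therefore
\begin{equation}\label{eq:first}
\lambda^k\int_{W^k}\tau_S\dd S=\nu(\lambda\theta)^k\int\gamma_W^k\le C^kNu^{k-3}.
\end{equation}

Fix $L_0\le1$ such that $g$ is positive on the closed ball of radius $2\sqrt dL_0$. Then $A(S)\asymp1$ and $f_S\asymp1$ whenever $|S|\le6$ and $S$ lies in a cube of side $L_0$. Define
\[
K:=\int_{|x|\le3\sqrt dL}\min\{1,g(x)/\eps\}\dd x\quad\text{if }L\ge L_0,\qquad K:=1\quad\text{if }L<L_0 .
\]
For $\eps\le1$ we have $1\lesssim K\lesssim\max\{1,|W|\}$.

\begin{lemma}[Lower bound]\label{lem:lower}
We have $\cH\gtrsim N\min\{1,\eps\}$. Moreover, for every $\delta>0$ and all $\eps$ small enough in terms of $\delta$, we have $\cH\gtrsim_\delta N\eps^{1+\delta}K$.
\end{lemma}

\begin{proof}
By \eqref{eq:H},
\[
\cH\asymp\lambda^3\nu\theta^3\int_{W^3}\min\{A,\eps A^2/f_T\}\dd T .
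\]
The triples lying in a subcube of side at most $L_0$ have measure $\gtrsim|W|\min\{1,|W|\}^2$. This gives the first bound, and also the second when $L<L_0$.

Let $L\ge L_0$ and $b:=L_0/4$. Take $v_1$ in the concentric cube of side $L/2$, $|v_2-v_1|\le b$, and $v_3=v_1+4x$ with $b\le|x|\le L/16$. Integrating over $|z-v_1|\le b$ gives $A\gtrsim g(5x)$. Since $f(y)\le2\|g\|_1g(y/2)$, we have $f_T\lesssim g(x)^2$.

Call $x$ \emph{regular} if $g(5x)\ge\eps^{\delta/2}g(x)$, and put $m(x):=\min\{\eps,g(x)\}$. For regular $x$, the integrand above is $\gtrsim\eps^\delta m(x)$. Using the first bound to account for $|x|<b$, we get
\[
\cH\gtrsim N\eps^\delta I,\qquad I:=\int_{|x|\le L/16,\ x\text{ regular}}m(x)\dd x .
\]

Choose $i_0$ with $5^{i_0}\ge48\sqrt d$, and let $i_1:=i_0+\lceil4/\delta\rceil$. For $|x|\le3\sqrt dL$, consider $x_i:=5^{-i}x$ with $i_0\le i\le i_1$; these points satisfy $|x_i|\le L/16$. If some $x_i$ is regular, we use $m(x)\le m(x_i)$. If none is, then $m(x)\le g(x)\le\eps^2g(x_{i_1})\le\eps\,m(x_{i_1})$. Integrating over $x$ gives $\eps K\le C_\delta I+C_\delta\eps^2K$. Hence $I\gtrsim_\delta\eps K$ for small $\eps$.
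\end{proof}

For the upper bound, define
\[
\Theta_k:=\sup_{v_1\in W}\lambda^{k-1}\int_{W^{k-1}}\tau_S\min\{1,\eps_kA(S)/f_S\}\dd v_2\cdots\dd v_k ,
\]
and put $s_3:=1$, $s_4:=\frac13+\frac1{9d}$, $s_5:=\frac14$, $s_6:=\frac15$.

\begin{lemma}[Upper bound]\label{lem:upper}
For $3\le k\le6$, $\delta>0$ and $\eps\le1/2$,
\[
\Theta_k\lesssim_\delta\nu\theta u^{k-1}\eps^{-\delta}\Bigl(\eps K+\bigl(\eps_kK^{\binom{k-1}2}\bigr)^{s_k}\Bigr).
\]
\end{lemma}

\begin{proof}
For $L<L_0$ this follows from $A\asymp f_S\asymp1$. Let $L\ge L_0$. We must bound the integral of $\min\{A,\eps_kA^2/f_S\}$ over $v_2,\dots,v_k$.

\emph{Truncation of the kernel.} Let $\bar g:=g\1_{\{|x|\le3\sqrt dL\}}$, and let $\bar A$ be the analogue of $A$ for $\bar g$. We claim that $A\lesssim\bar A$ on $W^k$. The region $|z-v_1|\le2\sqrt dL$ contributes at most $\bar A$ to $A$. Outside it, $g(z-v_i)\le\bar g(z'-v_i)$ for every $z'\in W$, so the rest of $A$ is at most $\|g\|_1\prod_{i\ge2}\bar g(z'-v_i)$. Averaging over $z'\in W$ with the weight $\bar g(z'-v_1)$, whose integral is $\gtrsim1$, proves the claim.

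\emph{Decomposition into balls.} For $1\le j\le j_*:=\lceil\log_2(1/\eps)\rceil$, the set $B_j:=\{\bar g>2^{-j}\}$ is a centred ball of volume at most $2K$, up to a null set. We have
\[
g\ge2^{-j}\1_{B_j},\qquad\bar g\le\sum_j2^{1-j}\1_{B_j}+\bar g\1_{\{\bar g\le\eps\}},
\]
and the last function has integral at most $\eps K$. Thus $A$ is bounded by a constant times the sum of a remainder, whose integral over $v_2,\dots,v_k$ is $O(\eps K)$, and of the $j_*^k$ terms
\[
A_{\mathbf j}:=2^{-j_1-\dots-j_k}\Bigl|\bigcap_i(v_i+B_{j_i})\Bigr| .
\]
Splitting the sum costs a power of $j_*$, which is $\lesssim_\delta\eps^{-\delta}$. So it suffices to treat one term $A_{\mathbf j}$, integrated over all of $(\R^d)^{k-1}$.

By translation invariance, we may relabel so that the volumes $b_i:=|B_{j_i}|$ satisfy $0<b_1\le\dots\le b_k$. Put $\pi_i:=2^{-j_i}b_i\le\|g\|_1$ and, for $i<l$,
\[
\ell_{il}:=\frac{|(v_i+B_{j_i})\cap(v_l+B_{j_l})|}{b_i},\qquad\ell_*:=\frac{|\bigcap_i(v_i+B_{j_i})|}{b_1}\le1 .
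\]
Then $f(v_i-v_l)\ge\pi_i\pi_l\ell_{il}/b_l$ and $A_{\mathbf j}=\ell_*\prod_i\pi_i/(b_2\cdots b_k)$. Consequently,
\[
\frac{A_{\mathbf j}}{f_S}\le(2K)^{\binom{k-1}2}\,\Xi\,\prod_i\pi_i^{-(k-2)},\qquad\Xi:=\frac{\ell_*}{\prod_{i<l}\ell_{il}} .
\]
The function $A_{\mathbf j}/\prod_i\pi_i$ is the density of $(v_i-v_1)_{i\ge2}$ when the $v_i$ are independent and uniform in $B_{j_i}$. Use $\min\{1,x\}\le x^{s_k}$ and $(k-2)s_k\le1$. The integral for $A_{\mathbf j}$ is then $\lesssim(\eps_kK^{\binom{k-1}2})^{s_k}\,\E\Xi^{s_k}$, and it remains to bound this expectation.

\emph{Thin intersections.} Let $\rho_i\le\rho_l$ be the radii of two of the balls. Their intersection contains a ball of diameter $\min\{2\rho_i,\rho_i+\rho_l-|x|\}$, where $x=v_i-v_l$. So $\ell_{il}\ge((\rho_i+\rho_l-|x|)/(2\rho_l))^d$. Since $x$ has density $\ell_{il}/b_l$, for $1\le q<1+1/d$ we obtain
\[
\E\ell_{il}^{-q}=\frac1{b_l}\int_{|x|<\rho_i+\rho_l}\ell_{il}^{1-q}\dd x\le C_q .
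\]
Finner's inequality \cite{Fin} states that $\E\prod F_\alpha\le\prod(\E F_\alpha^{m})^{1/m}$ for nonnegative functions of independent variables, provided that each variable enters at most $m$ of the functions. We apply it with $m=k-1$. For $k=4,5,6$ we have $1\le(k-1)s_k<1+1/d$, so $\E\Xi^{s_k}\le C$.

For $k=3$, let $z$ be a common point of the three balls. Two of the directions from $z$ to $v_1,v_2,v_3$, say those with indices $i<l$, form an angle of at most $120^\circ$. The two corresponding balls contain the balls of radius $\rho_i/2$ centred at distance $\rho_i/2$ from $z$ in these directions. Hence $\ell_{il}\gtrsim1$. As $\ell_*\le\min\{\ell_{12},\ell_{13}\}$, it follows in each case that $\Xi\lesssim\ell_{12}^{-1}+\ell_{23}^{-1}$. Thus $\E\Xi\le C$.
\end{proof}

\section{Total variation on arbitrary cubes}\label{sec:main}

\begin{theorem}[Exact total variation asymptotics]\label{thm:main}
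Let $g:\R^d\to[0,1]$ be radial and non-increasing, with $0<\|g\|_1<\infty$. Consider any sequence of parameters $(\lambda,\mu,\theta,r)$, cubes $W$ and connection functions $\varphi$ such that $\mu r^d\to\infty$ and $\mu\theta^2r^d$ is bounded. Then
\begin{equation}\label{eq:main}
\tv(\cG,\cG^\varphi)=\tv\bigl(\cG^p\otimes\Pi_1,\ \cG^\varphi\otimes\Pi_0\bigr)+o(1).
\end{equation}
In particular, $\tv(\cG,\cG^p)=\tv(\Pi_0,\Pi_1)+o(1)$.
\end{theorem}

\begin{proof}
We pass to subsequences freely. Suppose first that $\cH$ is bounded, so that we may assume $\sH\to\sH_*$. We verify that \eqref{A1}--\eqref{A3} hold in probability for the vertex set $V\cap W$.

\emph{Condition \eqref{A2}.} We show that $\E\omega\to0$, and also that $u\to0$ and $\Theta_3\to0$. We use the identity $\nu\theta u^2=(c\theta)^{1/3}(\nu u^3)^{2/3}$.

If $\eps$ is bounded below, Lemma~\ref{lem:lower} gives $N\lesssim1$. Then $u^3\lesssim1/\nu\to0$, and $\E\omega\lesssim Nu\to0$ by \eqref{eq:first}. Also $\Theta_3\lesssim\nu\theta u^2\lesssim\theta^{1/3}\to0$.

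If $\eps\to0$, fix $\delta:=1/(100d)$. Lemma~\ref{lem:lower} and $\nu=c^{-3}\eps^{-2}$ give
\[
N\lesssim\eps^{-1-\delta}/K,\qquad u^3\le N/\nu\lesssim c^3\eps^{1-\delta}/K\to0 .
\]
By \eqref{eq:first}, the sets with $|S|\ge7$ contribute $\lesssim Nu^4\lesssim\eps^{1/3-7\delta/3}$ to $\E\omega$. By the Mecke formula and Lemma~\ref{lem:upper}, the sets of size $k\in\{4,5,6\}$ contribute at most
\[
\lambda|W|\Theta_k\lesssim\eps^{-3\delta}\,\frac{c^{k-3}}{\eps K}\Bigl(\frac\eps K\Bigr)^{(k-3)/3}\Bigl(\eps K+\bigl(\eps_kK^{\binom{k-1}2}\bigr)^{s_k}\Bigr).
\]
The term $\eps K$ yields $O(\eps^{1/3-3\delta})$. Apart from the factor $\eps^{-3\delta}$, the other term yields a monomial with the following exponents:
\[
\begin{array}{c|ccc}
k&\eps&K&c\\\hline
4&2/(9d)&(1-d)/(3d)&1-s_4\\
5&5/12&-1/6&5/4\\
6&4/5&0&9/5
\end{array}
\]
Since $K\gtrsim1$ and $c\lesssim1$, all these terms vanish. Finally, $\nu u^3=N/\max\{1,|W|\}\lesssim N/K$ and $c\theta\lesssim\eps$. Lemma~\ref{lem:upper} therefore gives
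\[
\Theta_3\lesssim\eps^{1/3}(\eps^{-1-\delta}K^{-2})^{2/3}\eps^{1-\delta}K\lesssim\eps^{2/3-5\delta/3}\to0 .
\]

\emph{Condition \eqref{A1}.} Projecting $z$ onto $W$ does not increase its distance to any vertex, so it suffices to consider $z\in W$. Cover $W$ by $O(\max\{1,|W|\})$ cubes of side at most one. On the cube centred at $y$ we have $g(z-v)\le\hat g(y-v)$, where $\hat g(x):=\sup_{|x'-x|\le\sqrt d}g(x')$ is integrable.

The sum $\sum_v\hat g(y-v)$ has terms in $[0,1]$ and mean at most $n:=Cu/\theta$. By Chernoff's bound, it exceeds $t:=2\e n+\theta^{-1/2}$ with probability at most $(\e n/t)^t\lesssim n^32^{-t}$. By Lemma~\ref{lem:lower},
\[
n^3\max\{1,|W|\}\asymp\frac N{\nu\theta^3}\lesssim\max\Bigl\{\frac1{\nu\theta^3},\nu\Bigr\}\lesssim\theta^{-3}.
\]
A union bound shows that, with probability tending to one, $\eta\le\theta t\lesssim u+\sqrt\theta\to0$.

\emph{Condition \eqref{A3}.} For continuous $\psi$ on $[0,\infty]$, the sum $\sum_T\tau_TR_T\psi(R_T)/(1+R_T)$ has mean $\int\psi\dd\sH$. Its variance consists of the contributions of pairs of triples with three, two and one common vertices. By the Mecke formula, it is at most a constant times
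\[
\cH\Bigl(\sup_T\tau_T+\sup_{v_1,v_2}\lambda\int_W\tau_T\dd v_3+\Theta_3\Bigr)\lesssim\cH(\theta+u+\Theta_3)\to0 .
\]

\emph{Conclusion for bounded $\cH$.} Realize all the vertex processes on one probability space. Along a subsequence, \eqref{A1}--\eqref{A3} hold almost surely. All laws in \eqref{eq:main} have the same vertex marginal, so each distance is the mean of the conditional distance given $V\cap W$. By Proposition~\ref{prop:finite}, the conditional distance on the left is $1-\E[Z_*\wedge Z']+o(1)$. The one on the right equals $1-\E[\widehat Z\wedge Z']$, with $\widehat Z$ independent of $Z'$. The function $x\mapsto\E[x\wedge Z']$ is $1$-Lipschitz and bounded by one, so the difference tends to zero by Lemma~\ref{lem:poisson}. Bounded convergence proves \eqref{eq:main}.

\emph{Unbounded $\cH$.} If $\cH\to\infty$, the right-hand side of \eqref{eq:main} tends to one by Lemma~\ref{lem:poisson}. Fix $B>0$ and retain each vertex independently with probability $(B/\cH)^{1/3}$. This cannot increase the left-hand side, and it produces the same two models with $\cH=B$. By the bounded case and Lemma~\ref{lem:poisson}, the left-hand side is at least $1-\e^{-B/8}-o(1)$. Let $B\to\infty$.
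\end{proof}

\begin{corollary}[Criterion for convergence]\label{cor:criterion}
Under \eqref{eq:regime}, the following hold.
\begin{enumerate}
\item[(a)] $\tv(\cG,\cG^\varphi)\to0$ if and only if $\cH\to0$ and $\tv(\cG^p,\cG^\varphi)\to0$.
\item[(b)] $\tv(\cG,\cG^p)\to1$ if and only if $\cH\to\infty$, and then $\inf_\varphi\tv(\cG,\cG^\varphi)\to1$.
\item[(c)] If $\eps\to0$, then $\cH=NK\eps^{1+o(1)}$. If $\eps$ is bounded below, then $\cH\asymp N$.
\item[(d)] If $\eps\to\infty$, then $\tv(\cG,\cG^p)=1-\exp\bigl(-\frac{\lambda^3}6\int_{W^3}\tau_T\dd T\bigr)+o(1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The distance between two product measures lies between the maximum and the sum of the distances between their factors. So (a) and (b) follow from \eqref{eq:main} and Lemma~\ref{lem:poisson}; in (b) we also use $\tv(\Pi_0,\Pi_1)^2\le1-\e^{-\cH}$, shown in the proof of that lemma. Part (c) follows from Lemmas~\ref{lem:lower} and~\ref{lem:upper}, the bound $\cH\lesssim\lambda|W|\Theta_3$, and \eqref{eq:first}.

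For (d), note that $R_T\gtrsim\eps A(T)$. As $s\downarrow0$, the set $\{A\le s\}$ carries a vanishing fraction of $\int_{W^3}A$, uniformly in $W$. Indeed, $A\gtrsim1$ if $L<L_0$. If $L\ge L_0$, then $\int_{W^3}A\gtrsim|W|$, and $A(0,x,y)$ is integrable over $\R^{2d}$. Hence $\sH/\cH\to\delta_\infty$ and $\cH\sim\frac{\lambda^3}6\int\tau_T$, and Lemma~\ref{lem:poisson} applies.
\end{proof}

The exponent in (d) is, in absolute value, one quarter of the dependence term in \cite[Proposition~4.2]{BDM}. That term thus has the right order in sparse regimes. In cases (i) and (iv) of \cite[Theorem~4.4]{BDM}, however, we have $\eps\asymp\theta\to0$.

\section{Thresholds in asymptotic regimes}\label{sec:regimes}

\subsection{The random connection limit}

Let $r=1$, fix $\lambda$ and $c=\mu\theta^2$, and let $\mu\to\infty$ and $L\to\infty$. Then $p=1-\e^{-cf}$ is the limiting connection function of \cite[Theorem~4.4(i)]{BDM}. The bound given there is of order $\theta|W|\asymp|W|\mu^{-1/2}$.

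\begin{theorem}[Two universality classes]\label{thm:classes}
In this regime, the following hold.
\begin{enumerate}
\item[(a)] \emph{(Light tails)} Suppose that $I:=\iint(A^2\zeta)(0,x,y)\dd x\dd y<\infty$, which holds if $g$ is Gaussian or has bounded support. If $\lambda^3c^3I|W|/(6\mu)\to\sigma^2\in[0,\infty]$, then
\[
\tv(\cG,\cG^p)\to2\Phi(\sigma/2)-1 .
\]
\item[(b)] \emph{(Regularly varying tails)} Suppose that $g$ is regularly varying at infinity with index $-\alpha$, where $\alpha>d$. Put $\beta:=d/\alpha$ and $b:=f/(4c\|g\|_1^2p)$, and assume that
\[
\tfrac12\beta c\lambda^3\,\theta^2|W|\,|\{g>\theta\}|\int fb^{1-\beta}\longrightarrow t\in[0,\infty].
\]
Then $\tv(\cG,\cG^p)$ tends to $0$ if $t=0$ and to $1$ if $t=\infty$. Otherwise it tends to $1-\E[Z_*\wedge1]\in(0,1)$, where
\[
\E Z_*^{is}=\exp\Bigl(t\int_0^\infty\bigl((1+x)^{is}-1-isx\bigr)x^{\beta-3}\dd x\Bigr).
\]
In particular, if $g(x)$ is asymptotic to a multiple of $|x|^{-\alpha}$, the threshold is $|W|\asymp\mu^{1-d/(2\alpha)}$.
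\end{enumerate}
\end{theorem}

\begin{proof}
(a) Here $\tau=c\theta A$, and $R=c\theta A\zeta\to0$ pointwise. Dominated convergence gives $\cH\sim\lambda^3c^2\theta^2I|W|/6$ and $\sH/\cH\to\delta_0$. Now apply Theorem~\ref{thm:main} and Lemma~\ref{lem:poisson}.

For the two examples, recall that $\zeta\asymp1/f_T$. If $g=\e^{-|x|^2/2}$, then $A^2/f_T$ is proportional to $\exp(-\sum_{i<j}|v_i-v_j|^2/12)$. If $g$ has support of radius $\varrho$ and $A>0$, then two of the three points are within distance $\sqrt3\varrho<2\varrho$, and $f$ is bounded below at that distance. Bounding $A$ by the values of $f$ on the other two sides shows that $A^2/f_T$ is bounded. It also has compact support in $(x,y)$.

(b) The distance is monotone in $W$, so by Lemma~\ref{lem:poisson} it suffices to treat $0<t<\infty$. Let $\rho$ be the radius of the ball $\{g>\theta\}$. Then $g(\rho x)/\theta\to|x|^{-\alpha}$ for $x\ne0$, and $\rho^d=\theta^{-\beta+o(1)}$. Since $\beta<1$ and $|W|\asymp\theta^{-2}\rho^{-d}$, we have $L/\rho\to\infty$.

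Label a triple so that $y=v_2-v_1$ is its shortest side, which turns the factor $1/6$ into $1/2$. Put $x=v_3-v_1$, so that $|x-y|\ge|x|/2$. Split the integral defining $A$ according to whether $|z-v_3|\ge|x|/4$. Since $f\asymp g$, this gives
\[
A\le g(x/4)f(y)+\|g\|_1g(x/4)^2\lesssim g(x)g(y).
\]
Hence $R\lesssim\theta/g(x)$. For $x=\rho x'$ and any $\alpha'\in(d,\alpha)$, Potter's bounds \cite[Theorem~1.5.6]{BGT} then give
\[
\theta^{-2}\frac{\tau R}{1+R}\lesssim g(y)\min\{1,g(x)/\theta\}\lesssim g(y)\min\{1,|x'|^{-\alpha'}\},
\]
which is integrable in $(x',y)$.

For fixed $y$ and $|x|\to\infty$, the same splitting and dominated convergence give $A\sim f(y)g(x)$. Likewise $f(x)\sim2\|g\|_1g(x)$, so $\zeta\sim p(y)^{-1}(2c\|g\|_1g(x))^{-2}$. Therefore $\theta^{-2}\tau\to cf(y)|x'|^{-\alpha}$ and $R\to b(y)|x'|^\alpha$ pointwise. As $L/\rho\to\infty$, the boundary of $W$ is negligible. Dominated convergence and the substitution $R=b(y)|x'|^\alpha$ show that $\sH$ converges to the measure with density $tR^{\beta-1}/(1+R)$. Theorem~\ref{thm:main} and Lemma~\ref{lem:poisson} conclude.
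\end{proof}

In (b), the informative triples consist of two nearby vertices and a third one at a distance where $g\asymp\theta$. At that distance, a triangle is about as likely to come from one group as from three.

\subsection{The Erd\H{o}s--R\'enyi limit}

\begin{corollary}[ER threshold]\label{cor:ER}
Suppose that $\theta\to0$, $\mu\theta^2r^d\to c\in(0,\infty)$ and $L/r\to0$, and let $p_0:=1-\e^{-c\|g\|_2^2}$. Then $\tv(\cG,\cG^{p_0})\to0$ if and only if
\[
(\lambda|W|)^3\theta^2\to0\qquad\text{and}\qquad\tv(\cG^p,\cG^{p_0})\to0 .
\]
The second condition holds if $\lambda^2\iint_{W^2}(p(x-y)-p_0)^2\dd x\dd y\to0$.
\end{corollary}

\begin{proof}
Uniformly on $W^3$ we have $\tau\asymp\theta$ and $\zeta\asymp1$. Hence $\cH\asymp(\lambda|W|)^3\theta^2$, and Corollary~\ref{cor:criterion}(a) applies. The last claim follows from subadditivity of the squared Hellinger distance over the pairs.
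\end{proof}

\subsection{Saturation}

We now leave the regime \eqref{eq:regime}. In case (ii) of \cite[Theorem~4.4]{BDM}, the distance is bounded by the expected number $m$ of missing edges. The exact answer comes from a standard Poisson approximation.

\begin{proposition}[Random geometric graph limit]
Let $g$ have support of radius $\varrho$, let $r=1$, fix $\lambda$, and suppose that $c=\mu\theta^2\to\infty$. For $\varphi=\1_{\{|x|<2\varrho\}}$ and arbitrary cubes $W$,
\[
\tv(\cG,\cG^\varphi)=1-\e^{-m}+o(1),\qquad m:=\frac{\lambda^2}2\iint_{W^2}\varphi(x-y)\e^{-cf(x-y)}\dd x\dd y .
\]
\end{proposition}

\begin{proof}
Call a pair \emph{missing} if it is non-adjacent and shorter than $2\varrho$. The distance is the probability that a missing pair exists. By Markov's inequality and monotonicity in $W$, we may assume that $m$ converges in $(0,\infty)$. Put $i_c:=\int\varphi\e^{-cf}$. Then $i_c\to0$, so $|W|\to\infty$ and $|W|i_c\asymp1$. Also $i_c=\e^{-o(c)}$, because $f$ is continuous and vanishes at radius $2\varrho$.

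Divide $W$ into cells of side between $1$ and $2$, and let $I_j$ indicate that some missing pair has its midpoint in cell $j$. These indicators have a bounded range of dependence, and $\E I_j\lesssim i_c$.

The expected number of ordered couples of distinct missing pairs near a given cell is $o(i_c)$. Indeed, for fixed $\delta>0$, the couples whose second pair is shorter than $2\varrho-\delta$ contribute an amount exponentially small in $c$. In the other couples, a vertex not in the first pair is confined to a shell of width $\delta$, and they contribute $O(\delta i_c)$. In particular, $\sum_j\E I_j=m+o(1)$.

By \cite[Theorem~1]{AGG}, the difference between $\Prob(\sum_jI_j=0)$ and $\exp(-\sum_j\E I_j)$ is at most the sum of $\E I_j\E I_l+\1_{\{j\ne l\}}\E[I_jI_l]$ over the cells $j,l$ within the range of dependence. This sum is $o(|W|i_c)=o(1)$.
\end{proof}

\begin{remark}[Boundedness of $\kappa_2$ cannot be dropped]\label{rem:counter}
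Take $g=\1_{B_1(0)}$, $\theta=1/3$, $r=1$, $L=1/n$, $\lambda|W|=n\to\infty$ and $\kappa_2=1.95\log n$. Then $\tau\asymp\log n$ and $\zeta\asymp n^{-3.9}$ on $W^3$, so $\cH\to0$. Under $\cG^p$, the number of non-edges is of order $n^{0.05}$, so the graph is incomplete with probability tending to one. In the GRIG, $(9+o(1))\kappa_2$ groups lie within distance one of all points of $W$, with probability tending to one. Given this, a pair is non-adjacent with probability at most $(8/9)^{(9+o(1))\kappa_2}\le n^{-2.06}$. The GRIG is therefore complete with probability tending to one. Thus $\tv(\cG,\cG^p)\to1$, although $\tv(\Pi_0,\Pi_1)\to0$.
\end{remark}

\section{Conclusion and open directions}\label{sec:conclusion}

When groups are plentiful and two vertices share a bounded mean number of them, the distance from the GRIG to every random connection model is given, up to $o(1)$, by \eqref{eq:main}. This settles the range of validity of the RCM and ER limits under joint scalings of all parameters. It also shows that the tail of the kernel determines both the critical volume and the shape of the transition.

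We have not improved the bounds for the random intersection and complete graph limits, cases (iii) and (v) of \cite[Theorem~4.4]{BDM}. Remark~\ref{rem:counter} shows that a formula valid for unbounded $\kappa_2$ must involve more than $\Pi_0$ and $\Pi_1$. Our argument also gives no rate for the error in \eqref{eq:main}. Finally, vertex positions are observed throughout, and it would be interesting to locate the thresholds when only the abstract graph is available.

\begin{thebibliography}{99}
\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon. Two moments suffice for Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.} 17 (1989), 9--25.
\bibitem{BDM} A. Bianchi, A. De Nicol\`o and R. Michielan. From random intersection to spatial graphs: a unified asymptotic framework. arXiv:2611.33423, 2026.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
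\bibitem{BBN} M. Brennan, G. Bresler and D. Nagaraj. Phase transitions for detecting latent geometry in random graphs. \emph{Probab. Theory Related Fields} 178 (2020), 1215--1289.
\bibitem{BGP} G. Bresler, C. Guo and Y. Polyanskiy. Algorithmic decorrelation and planted clique in dependent random graphs: the case of extra triangles. arXiv:2305.09995, 2023.
\bibitem{BDER} S. Bubeck, J. Ding, R. Eldan and M. Z. R\'acz. Testing for high-dimensional geometry in random graphs. \emph{Random Structures Algorithms} 49 (2016), 503--532.
\bibitem{DM} M. Deijfen and R. Michielan. Geometric random intersection graphs with general connection probabilities. \emph{J. Appl. Probab.} 61 (2024), 1343--1360.
\bibitem{dJ} P. de Jong. A central limit theorem for generalized multilinear forms. \emph{J. Multivariate Anal.} 34 (1990), 275--289.
\bibitem{FSS} J. A. Fill, E. R. Scheinerman and K. B. Singer-Cohen. Random intersection graphs when $m=\omega(n)$: an equivalence theorem relating the evolution of the $G(n,m,p)$ and $G(n,p)$ models. \emph{Random Structures Algorithms} 16 (2000), 156--176.
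\bibitem{Fin} H. Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} 20 (1992), 1893--1901.
\bibitem{Jan94} S. Janson. Orthogonal decompositions and functional limit theorems for random graph statistics. \emph{Mem. Amer. Math. Soc.} 111 (1994), no.~534.
\bibitem{Jan10} S. Janson. Asymptotic equivalence and contiguity of some random graphs. \emph{Random Structures Algorithms} 36 (2010), 26--45.
\bibitem{KLN} J. H. Kim, S. J. Lee and J. Na. On the total variation distance between the binomial random graph and the random intersection graph. \emph{Random Structures Algorithms} 52 (2018), 662--679.
\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{MW} C. Mao and T. L. H. Wee. Optimal detection of geometry in random graphs and kernel matrices at critical thresholds. arXiv:2610.15272, 2026.
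\bibitem{RR} M. Z. R\'acz and J. Richey. A smooth transition from Wishart to GOE. \emph{J. Theoret. Probab.} 32 (2019), 898--906.
\bibitem{Roos} B. Roos. Kerstan's method for compound Poisson approximation. \emph{Ann. Probab.} 31 (2003), 1754--1771.
\end{thebibliography}

\end{document}
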